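# A short proof of Fourier decay for area-preserving Axiom A surface diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Leclerc's theorem that equilibrium states on nonlinear, area-preserving basic sets of surfaces have power Fourier decay in every $C^{1+\alpha}$ chart. The proof uses no sum-product theorem, large deviations or non-concentration estimates. It rests on one Taylor expansion and one variance identity. We also correct the statement. The hypothesis "$E^s$ or $E^u$ is not $C^2$" suffices if $C^2$ means twice continuously differentiable on the basic set. If it means having a $C^2$ extension, an affine horseshoe is a counterexample, and we prove the theorem with "and" in place of "or".

## 1. Results

Throughout, $f$ is a $C^\infty$ Axiom A diffeomorphism of a Riemannian surface $M$, and $\Omega$ is an infinite basic set on which $|\det df|=1$. As in [L], an object defined on $\Omega$ is called $C^m$ if it has a $C^m$ extension to a neighbourhood. The line fields $E^s,E^u$ are $C^1$ [PT, Appendix 1]. Their derivatives $\nabla E^s,\nabla E^u$ on $\Omega$ do not depend on the extension (§2).

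Two nearby points $p,q\in\Omega$ span a *rectangle* with other corners $r\in W^u_{loc}(p)\cap W^s_{loc}(q)$ and $s\in W^s_{loc}(p)\cap W^u_{loc}(q)$. With $\tau=\log\|df|_{E^u}\|$, its *temporal distance* is
$$\Delta(p,q)=\sum_{n\in\mathbb Z}\big[\tau(f^np)-\tau(f^nr)-\tau(f^ns)+\tau(f^nq)\big].\tag{1}$$
Adding a coboundary to $\tau$ does not change $\Delta$.

**Theorem 1.** *Assume at least one of the following.*

- **(a)** *$E^s$ or $E^u$ is not twice continuously differentiable on $\Omega$; that is, $\nabla E^s$ or $\nabla E^u$ is not $C^1$.*
- **(b)** *Neither $E^s$ nor $E^u$ is $C^2$.*
- **(c)** *Some periodic point of $\Omega$ has nonzero Anosov cocycle (first Birkhoff invariant).*
- **(d)** *$\Delta(p,q)$ is not $o\big(d(p,r)\,d(p,s)\big)$ as $d(p,q)\to0$.*

*Let $\mu$ be the equilibrium state of a Hölder potential on $\Omega$, and let $\alpha\in(0,1)$. There are $C,\rho>0$ such that*
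$$\Big|\int\chi\,e^{i\xi\psi}\,d\mu\Big|\le CK^C\|\chi\|_{C^\alpha}\,\xi^{-\rho}\tag{2}$$
*for all $\xi,K\ge1$, all $\chi\in C^\alpha(\Omega)$, and all real $\psi$ on a fixed neighbourhood of $\Omega$ with $\|\psi\|_{C^{1+\alpha}}\le K$ and $|d\psi|\ge1/K$ on $\operatorname{supp}\chi$.*

Apply (2) to $\psi=v\cdot\varphi$, where $v$ is a unit vector and $\varphi$ is a $C^{1+\alpha}$ chart, cut off away from $\operatorname{supp}\chi$. This gives $\underline{\dim}_{F,C^{1+\alpha}}(\mu)>0$, in particular for the measure of maximal entropy.

### Relation to Leclerc's statement

Leclerc [L, Theorem 1.4; see also Theorem 3.1 and Corollary 3.2] states this conclusion under the hypothesis "$E^s$ or $E^u$ is not $C^2$". When $\Omega=M$, that hypothesis is exactly (a). On a Cantor set it is weaker than (a), and **the statement as printed is false**.

**Proposition 2.** *There are $f$ and $\Omega$ as above such that $E^u$ is not $C^2$ and, in some smooth chart, the Fourier transform of the measure of maximal entropy does not tend to zero.*

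Theorem 1 covers every case that the argument of [L] reaches. That argument uses its hypothesis only through its Appendix C, which asserts that if $\partial_uE^s$ is $C^1$ along unstable leaves, then $E^s$ is $C^2$. In other words, it first deduces (a), and this deduction is what fails in the example. The application to the Fibonacci Hamiltonian is unaffected, because what [L] checks there is (c).

Case (b) repairs the statement while keeping the extension definition of $C^2$. Under the printed hypothesis, the only systems left out are those for which (a), (c) and (d) all fail and exactly one bundle is $C^2$. The counterexample is of this kind. Related one-dimensional examples appear in [ABRS].

### What is simpler

The only earlier proof I know is that of [L]. It uses Bourgain's sum-product theorem [Bou] and large deviations, following Bourgain–Dyatlov [BD], to reduce decay to non-concentration of $\Delta$. The same reduction is used in [LPS]. It then proves non-concentration modulo polynomials with the templates of Tsujii–Zhang [TZ], and uses Journé's lemma for rigidity. We replace these ingredients by three steps.

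1. A Taylor expansion shows that the size of $\Delta$ on a cylinder decreases geometrically, and no faster, as letters are added (§§3–4).
2. This property alone gives an $L^2$ bound for the twisted transfer operator, through a variance identity and a $2\times2$ matrix (§5).
3. Cauchy–Schwarz and Fourier inversion give (2) (§6).

Several ideas are borrowed. The charts and the tame/wild alternative are modelled on [HK, TZ, L]. Step 2 is an estimate of Dolgopyat's type [D], with cylinders as in [St] and a variance identity as in [DJ], but it needs no cones or Dolgopyat operators. Deducing decay from equidistribution of the derivative cocycle follows [Li, ARW]. Lemma 3 is a special case of the theory in [JW]. The results quoted without proof are standard hyperbolic theory and Whitney's extension theorem.

## 2. Preliminaries

The letters $C,c$ denote positive constants that may change from line to line, and $S_n$ denotes a Birkhoff sum.

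**Orientation.** The map $f$ lifts to an orientation-preserving map of the orientation double cover. Some basic set of the lift covers $\Omega$. The equilibrium state of the lifted potential projects to $\mu$, since finite-to-one maps preserve entropy. So we assume that $M$ is oriented and $\det df=1$ on $\Omega$.

**Coding** [Bow]. A Markov partition gives a finite-to-one Hölder coding of $\Omega$ by a transitive subshift of finite type $\Sigma$. We write $p$ both for a sequence and for the point it codes, and $f$ for the shift. By passing to higher blocks, we may at any stage assume the partition is as fine as we wish.

Let $\Sigma^+$ be the space of futures $z=(z_i)_{i\ge0}$. In either space, $[w]$ is the cylinder defined by the word $w$ starting at time $0$. If $z_0=p_0$, then $p|z$ is the sequence with the past of $p$ and the future $z$. It lies on $W^u_{loc}(p)$.

**The measure** [Bow, PP, Lep]. We regard $\mu$ as a Gibbs measure on $\Sigma$. Let $\nu$ and $\nu^-$ be the laws of $(p_i)_{i\ge0}$ and $(p_i)_{i\le0}$. We use three facts.

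- On each one-letter cylinder, $d\mu=J\,d\nu^-d\nu$ with $J>0$ Hölder.
- The measure $\nu$ is invariant under an operator $\mathcal Lh(z)=\sum_{fz'=z}g(z')h(z')$, with $g>0$ Hölder and $\mathcal L1=1$.
- For admissible words, $\nu[wu]\ge c^{|u|}\nu[w]$.

**Affine parameters.** Choose Hölder vectors $\mathbf u_p\in E^u$ for $p\in\Sigma$, of unit length in an adapted metric. Choose $\mathbf s_p\in E^s$ with $\operatorname{area}(\mathbf u_p,\mathbf s_p)=1$. Then
$$df\,\mathbf u_p=\lambda_p\mathbf u_{fp},\qquad df\,\mathbf s_p=\lambda_p^{-1}\mathbf s_{fp},\qquad|\lambda_p|>1.$$
From now on $\tau=\log|\lambda_p|$, which differs from the earlier $\tau$ by a coboundary.

On an unstable leaf, multiply arclength by the density $\lim_n\|df^{-n}|_{T_qW^u}\|/\|df^{-n}|_{T_pW^u}\|$, viewed as a function of $q$. This defines an *affine parameter*, unique up to affine changes, in which $f$ is affine. Stable leaves are treated likewise. The parametrizations with velocities $\mathbf u_p,\mathbf s_p$ at $p$ depend continuously on $p$ in the $C^\infty$ topology (see [KK, TZ]).

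Let $x_z(p)$ be the parameter of $p|z$, with origin $p$ and velocity $\mathbf u_p$. The function $p\mapsto|x_z(p)-x_{z'}(p)|$ is Hölder, uniformly in $z,z'$. Indeed, it is the exponentially fast limit of
$$e^{S_n\tau(f^{-n}p)}\,d\big(f^{-n}(p|z),f^{-n}(p|z')\big)\big/\|\mathbf u_{f^{-n}p}\|,$$
and these functions have Hölder norms at most $C^n$.

**Sizes of cylinders.** Put $a(w)=e^{-S_{|w|}\tau(p')}$ for some $p'\in[w]$. The choice of $p'$ matters only up to a bounded factor. If $w$ begins with $p_0$, then
$$\operatorname{diam}\{x_z(p):z\in[w]\}\asymp a(w).\tag{3}$$
For $|w|=1$ this follows from compactness, because the coding is finite-to-one. The general case follows by applying $f^{|w|-1}$. The analogous statement holds on stable leaves.

Thus every point of $\Omega$ has, for every small $\epsilon$, neighbours in $\Omega$ at distance $\asymp\epsilon$ on each of its two leaves. So a $C^1$ function that vanishes on $\Omega$ has vanishing differential there. In particular $\nabla E^s,\nabla E^u$ are well defined, and $\det df-1$ vanishes to infinite order on $\Omega$.

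By (3), there is $L$ such that, for any interval $I$, each $[w]$ with $a(w)\ge C|I|$ contains a cylinder $[wu]$, $|u|=L$, on which $x_z(p)\notin I$. This subcylinder carries a fixed proportion of $\nu[w]$. Repeating the argument $c\log(1/|I|)$ times gives, for some $\gamma\in(0,1)$,
$$\nu\{z:z_0=p_0,\ x_z(p)\in I\}\le C|I|^\gamma.\tag{4}$$

**Lemma 3.** *Let $m\in\{1,2\}$, and let $\phi$ be a function on $\Omega$, read in a fixed chart. Suppose there are polynomials $P_p$ of degree at most $m$ with $\phi(q)=P_p(q)+O(|q-p|^{m+1/2})$, uniformly in $p,q\in\Omega$. Then $\phi$ is $C^m$.*

*Proof.* We claim that $\sup_{B(p,\epsilon)}|P|\le C\sup_{\Omega\cap B(p,\epsilon)}|P|$ whenever $\deg P\le2$. Rescale to the unit ball, and suppose the two suprema are $1$ and $\eta$, with $\eta$ small. Comparing each point with its neighbours at distance $\asymp\eta^{1/2}$ gives $|\nabla P|\le C\eta^{1/2}$ at the points of $\Omega$ in the ball of half the radius. Repeating this gives $|\nabla^2P(p)|\le C\eta^{1/4}$. Hence $1\le C\eta^{1/4}$, which proves the claim.

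Take $P=P_p-P_q$ and $\epsilon=|p-q|$. We get $|\nabla^j(P_p-P_q)(p)|\le C|p-q|^{m-j+1/2}$ for $j\le m$. This is the hypothesis of Whitney's extension theorem [W]. ∎

## 3. Expansion of the temporal distance

We use charts $\iota_p$, $p\in\Sigma$, that depend continuously on $p$ in $C^\infty$ and preserve area. Their $x$- and $y$-axes are required to be the affine parametrizations of $W^u(p)$ and $W^s(p)$ with velocities $\mathbf u_p,\mathbf s_p$.

To construct them, add the two parametrized leaves in the exponential chart at $p$. The area density $m(x,y)$ then has $m(0,0)=1$. Taking $y\,m(x,0)$ as the new second coordinate makes $m=1$ on the $x$-axis. Taking $\int_0^xm(t,y)\,dt$ as the new first coordinate then makes $m\equiv1$. Neither change moves a point of the axes.

Write $f_p=\iota_{fp}^{-1}f\iota_p=\operatorname{diag}(\lambda_p,\lambda_p^{-1})\circ N_p$. The map $N_p$ fixes both axes pointwise, and its Jacobian is $1$ to infinite order at $0$. So the lowest-order part of $N_p-\mathrm{id}$ is divergence-free and vanishes on the axes. It therefore equals $(\partial_yh,-\partial_xh)$ for a homogeneous Hamiltonian $h$ divisible by $x^2y^2$. Hence
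$$N_p(x,y)=(x,y)+A_p(xy)^k(x,-y)+O(|(x,y)|^{2k+2})\tag{5}$$
holds with $k=1$.

Fix a small $\epsilon_0$. A *pair* is $(p,y)$ with $0<|y|<\epsilon_0$ and $\iota_p(0,y)\in\Omega$. In the chart $\iota_p$, parametrize the unstable leaf through $(0,y)$ affinely:
$$\Gamma(t)=(X(t),Y(t))=(t+X_2t^2+\cdots,\ y+Y_1t+\cdots).$$
Likewise, parametrize the stable leaf through a point $(x,0)$ of $\Omega$:
$$\tilde\Gamma(t)=(x+\tilde X_1t+\cdots,\ t+\tilde Y_2t^2+\cdots).$$
When $y=0$ or $x=0$, these curves are the axes.

We write $(p,x,y)$ for the rectangle with $r=(x,0)$ and $s=(0,y)$. Its fourth corner is $q=\Gamma(t)=\tilde\Gamma(\tilde t)$. Both $\Delta$ and $xy$ are invariant under $f$. We claim that
$$\Delta=\log\big|\det(\Gamma'(t),\tilde\Gamma'(\tilde t))\big|.\tag{6}$$
Let $U,S$ be the velocities of the four sides, measured in units of $\mathbf u,\mathbf s$. The map $f^{-n}$ is affine on leaves and brings $p$ and $r$ together, while $f^n$ does the same for $p$ and $s$. Therefore
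$$\log\frac{|U(p)|}{|U(r)|}=\sum_{n<0}[\tau(f^np)-\tau(f^nr)],\qquad\log\frac{|S(p)|}{|S(s)|}=\sum_{n\ge0}[\tau(f^np)-\tau(f^ns)].$$
Adding the two corresponding identities at $q$ shows that $\Delta$ is the alternating sum of $\log|\det(U,S)|$ over the corners. The determinant is $1$ at $p,r,s$, which proves (6).

Every family of charts as above is said to have *order 1*. It also has *order 2* if (5) holds with $k=2$, $X_2=O(y^2)$ and $\tilde Y_2=O(x^2)$. Order 2 is needed only for hypothesis (b). For a family of order $k$, put
$$Q(p,y)=\frac{X_{k+1}}{y^k},\quad\Theta(p,y)=\frac{Y_1}{y^2},\quad\tilde Q(p,x)=\frac{\tilde Y_{k+1}}{x^k},\quad\tilde\Theta(p,x)=\frac{\tilde X_1}{x^2}.$$
Each statement about $Q,\Theta$ has a mirror image for $\tilde Q,\tilde\Theta$, obtained by inverting $f$ and exchanging $x$ and $y$.

A star denotes the value at the image pair $(fp,y/\lambda_p)$. The symbol $\mathcal O_m$ denotes a function of $t$ with uniformly bounded derivatives whose $j$-th Taylor coefficient is $O(|y|^{m-j})$ for $j<m$.

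**Lemma 4.** *For a family of order $k\in\{1,2\}$,*
$$Q^*=Q+A_p+O(y),\qquad\Theta^*=\Theta-\mathbf 1_{k=1}A_p+O(y),\tag{7}$$
$$X=t+Qy^kt^{k+1}+\mathcal O_{2k+2},\qquad Y=y+\Theta y^2t+\mathcal O_4,\tag{8}$$
$$\frac{\Delta}{(xy)^k}=(k+1)(Q+\tilde Q)-\mathbf 1_{k=2}\,\Theta\tilde\Theta+O\big((|x|+|y|)^{1/2}\big).\tag{9}$$
*Moreover, $Q$ and $\Theta$ are $O(|\log|y||)$, and $\Theta$ is bounded if $k=2$.*

*Proof.* Write $\lambda=\lambda_p$. Since $N_p$ fixes the $y$-axis and has Jacobian $1$ at $(0,y)$, its differential there is unipotent lower triangular. Hence $\Gamma^*(\lambda t)=f_p(\Gamma(t))$.

As $E^u$ is $C^1$, we have $Y_1=O(y)$, that is, $\Gamma=(t,y)+\mathcal O_2$. So (5) gives $N_p(\Gamma)=\Gamma+A_p(ty)^k(t,-y)+\mathcal O_{2k+2}$. Comparing coefficients of $t^j$ for $j\le2k+1$,
$$\begin{aligned}\lambda^{j-1}X_j^*&=X_j+\mathbf 1_{j=k+1}A_py^k+O(y^{2k+2-j}),\\ \lambda^{j+1}Y_j^*&=Y_j-\mathbf 1_{j=k}A_py^{k+1}+O(y^{2k+2-j}).\end{aligned}$$
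This contains (7). Every pair is the image, under $O(|\log|y||)$ iterates, of a pair with $|y|\asymp\epsilon_0$. The bounds on $Q$ and $\Theta$ follow.

Suppose $Z$ is bounded and $\lambda^iZ^*=Z+O(y^m)$ with $m<i$. At each step $Z/y^m$ is contracted up to a bounded error, so $Z=O(y^m)$. This gives $X_j=O(y^{2k+2-j})$ for $k+2\le j\le 2k+1$, as well as $Y_2=O(y^2)$ and $Y_3=O(y)$. If $k=2$, then $X_2/y$ changes by $O(y^3)$ at each step and tends to $0$ along forward orbits, so $X_2=O(y^4)$. This proves (8).

For (9), first let $|x|\asymp|y|\asymp\epsilon$. By transversality $t,\tilde t=O(\epsilon)$, and hence $t=x+O(\epsilon^2)$ and $\tilde t=y+O(\epsilon^2)$. By (8),
$$\Gamma'(t)=\Big(1+(k+1)Q\,(xy)^k+O(\epsilon^{2k+1}|\log\epsilon|),\ \ \Theta y^2+O(\epsilon^3)\Big),$$
and symmetrically for $\tilde\Gamma'(\tilde t)$. Substituting in (6) gives (9).

For a general rectangle, apply $f$ or $f^{-1}$ until $|x|\asymp|y|$. The mirror image of (7) is $\tilde Q(fp,\lambda x)=\tilde Q(p,x)-A_p+O(x)$. So $A_p$ cancels, and at each step the main term of (9) changes by $O(|x|+|y|)$. These errors decrease geometrically, and the left side of (9) is invariant. ∎

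## 4. The size of $\Delta$ on cylinders

**Lemma 5.** *Let $F$ be $Q$ or $\Theta$. Then*
$$|F(p,y)-F(p,y')|\le C\big(1+\big|\log|y/y'|\big|\big).\tag{10}$$
*Moreover, one of the following holds.*

- *$F$ is **tame**: $F(p,y)=F_0(p)+O(y)$ with $F_0$ continuous.*
- *$F$ is **wild**: each letter is the last letter of three pasts with the following property. Whatever common future is attached, the resulting points $p,\ \iota_p(0,y),\ \iota_p(0,y')$ have $|y|,|y'|\ge c$, and $|F(p,y)-F(p,y')|\ge c$ holds for this triple and for all its forward iterates.*

*Proof.* For (10), iterate backwards until $\max(|y|,|y'|)\asymp\epsilon_0$. By (7) the difference changes by $O(1)$. Now use $F=O(|\log|y||)$.

By (7), for large $C_0$ the quantity
$$E(p,y,y')=|F(p,y)-F(p,y')|-C_0(|y|+|y'|)$$
does not decrease under $f$. Note also that a pair persists, with $F$ varying continuously, when $p$ is perturbed: slide its second point along the unstable leaf.

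If $E\le0$ everywhere, then $F_0(p)=\lim_{y\to0}F(p,y)$ exists and $|F-F_0|\le C_0|y|$. So $F_0$ is continuous and $F$ is tame.

Otherwise $E>0$ for some triple. After a perturbation, $p$ has a dense forward orbit. Iterate until the three points lie in the interior of one Markov rectangle. They then have codes with a common future. By continuity, there is a prefix of this future such that $E,|y|,|y'|\ge c$ for every future with that prefix. Extend the prefix so that it ends with the desired letter, and shift that letter to time $0$. This shows that $F$ is wild. ∎

**Lemma 6.** *If $\Theta$ is tame, then $E^u$ is $C^2$. If $k=1$ and $Q$ is tame, then $\nabla E^u$ is $C^1$.*

*Proof.* Let $\theta$ be the slope of $E^u$ in the chart $\iota_p$. A point $q\in\Omega$ at distance $\epsilon$ from $p$ is $\Gamma(t)=(X,Y)$ for some $t,y=O(\epsilon)$.

If $\Theta$ is tame, (8) gives $\theta(q)=Y'/X'=\Theta_0(p)Y^2+O(\epsilon^3)$. The charts are uniformly smooth, so Lemma 3 applies with $m=2$.

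For the second statement, let $V$ be a local $C^1$ vector field tangent to $E^u$ on $\Omega$. Along a leaf with affine parameter $t$, write $V=v\,\partial_t$ at the points of $\Omega$, and put
$$\omega(V)=\operatorname{div}V-dv/dt.$$
Both terms obey the same Leibniz rule, so $\omega$ is a linear form on $E^u$. It is bounded. It is also $f$-invariant, because $f$ is affine on leaves and $\det df-1$ vanishes to infinite order on $\Omega$. Since $f^{-1}$ contracts $E^u$, we get $\omega=0$.

For $V=(1,\theta)$ we have $v=1/X'$, so $\partial_y\theta=-X''/X'^2$. Differentiating $\theta$ along the leaf gives $\partial_x\theta+\theta\,\partial_y\theta=(Y'/X')'/X'$. If $k=1$ and $Q$ is tame, (8) now yields
$$(\theta,\partial_x\theta,\partial_y\theta)(q)=\big(0,\,0,\,-2Q_0(p)Y\big)+O(\epsilon^{3/2}).$$
Apply Lemma 3 with $m=1$ to the 1-jet of $E^u$. ∎

For a word $w$, let
$$\sigma(w)=\max_{p,q\in[w]}|\Delta(p,q)|.$$
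Since $\Delta$ is shift-invariant, $\sigma$ does not increase when letters are added at either end.

**Proposition 7.** *Under any of (a)–(d), there are $C$ and $\vartheta<1$ such that, whenever $w'$ is obtained by adding $j$ letters at the ends of $w$,*
$$0<C^{-j}\sigma(w)\le\sigma(w')\le C\vartheta^j\sigma(w).\tag{11}$$

*Proof.* Write $\delta=\Delta/(xy)^k$. Rectangles in $[w]$ have $|x|\le Ca(w)$ and $|y|\le C$. Call such a rectangle *full* if $|xy|\ge c\,a(w)$. By (3), every $p\in[w]$ is the corner of a full rectangle.

*Step 1: there are $k$ and a family of charts of order $k$ with*
$$\sigma(w)\ge c\,a(w)^k.\tag{12}$$
By monotonicity it suffices to treat long words $w$. We look for a full rectangle with $|\delta|\ge c$. We apply (9) after shifting the middle of $w$ to time $0$, so its error term is $o(1)$ as $|w|\to\infty$. Start with $k=1$.

Suppose $Q$ is wild. Attach its three pasts to $w$. This gives full rectangles $(p,x,y)$ and $(p,x,y')$ whose values of $\delta$ differ by at least $c$, so one of them works. The case where $\tilde Q$ is wild is symmetric.

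Suppose $Q$ and $\tilde Q$ are both tame. By (7), $Q_0\circ f=Q_0+A$ and $\tilde Q_0\circ f=\tilde Q_0-A$. So $Q_0+\tilde Q_0$ is constant, by transitivity. If the constant is nonzero, every full rectangle works.

There remains the case $Q_0+\tilde Q_0=0$. Here (a) fails by Lemma 6, and (d) fails by (9). Compose $\iota_p$ with
$$(x,y)\mapsto\big(xe^{Q_0(p)xy},\ ye^{-Q_0(p)xy}\big).$$
This replaces $Q,\tilde Q$ by $Q-Q_0,\ \tilde Q+Q_0$. In the new charts $X_2=O(y^2)$ and $\tilde Y_2=O(x^2)$, and (7) forces $A=0$. So each $f_p$ is linear modulo terms of order four. Periodic points have periodic codes, so (c) fails too. Hence (b) holds.

Now perform two steps of the Birkhoff normal form. Let $i,j\ge2$, and compose $\iota_p$ with the time-one flow of the Hamiltonian $b_px^iy^j$. In the lowest-order Hamiltonian $h$ of $N_p$, of degree $i+j$, this adds $b_p-\lambda_p^{i-j}b_{fp}$ to the coefficient of $x^iy^j$. If $i\ne j$, a geometric series gives a continuous $b$ that cancels this coefficient. Remove $x^3y^2,x^2y^3$ in this way, and then $x^4y^2,x^2y^4$. Now (5) holds with $k=2$. These changes are the identity modulo terms of order four, so they alter $X_2$ by $O(y^2)$ and $\tilde Y_2$ by $O(x^2)$. The new family therefore has order 2.

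By (b) and Lemma 6, both $\Theta$ and $\tilde\Theta$ are wild. Attach the three pasts and the three futures to $w$. This gives four full rectangles with a common corner $p$ and sides $x$ or $x'$, and $y$ or $y'$. By (9), the alternating sum of their values of $\delta$ is
$$-\big(\Theta(p,y)-\Theta(p,y')\big)\big(\tilde\Theta(p,x)-\tilde\Theta(p,x')\big)+o(1).$$
So one of them works, and (12) is proved.

*Step 2.* Fix a full rectangle in $[w]$, with corner $p$ and $\delta=\delta_0$. Consider another rectangle in $[w]$ with corner $p$ and $|xy|=\epsilon\,a(w)>0$. By (9) and (10),
$$|\delta-\delta_0|\le C(1+|\log\epsilon|).\tag{13}$$
Since $\epsilon\le C$, this rectangle has $|\Delta|\le Ca(w)^k(1+|\delta_0|)$. If $xy=0$, then $\Delta=0$. By (1), the value of $\Delta$ on any rectangle in $[w]$ is a signed sum of its values on four rectangles with corner $p$. Together with (12), this gives
$$\sigma(w)\asymp a(w)^k(1+|\delta_0|).$$

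Apply this to a full rectangle in $[w']$. Then shift that rectangle into $[w]$ and compare it, using (13), with a full rectangle in $[w]$ having the same corner. We find that $\sigma(w')/\sigma(w)$ is within a factor $C(1+j)$ of $(a(w')/a(w))^k$. This proves (11). ∎

## 5. An $L^2$ estimate

This section uses only (11). Let $\|\cdot\|$ be the sup norm plus the Lipschitz constant for the metric $\vartheta^n$, where $n$ is the least $|i|$ at which two sequences differ. We may increase $\vartheta$ towards $1$ in (11). So we may assume that all the Hölder functions in §§5–6 are Lipschitz for this metric.

**Proposition 8.** *For $|b|\ge1$, $n\ge0$ and functions $F,G$ on $\Sigma$,*
$$\Big|\int F\,e^{ibS_n\tau}\,G\circ f^n\,d\mu\Big|\le C|b|^2e^{-cn}\|F\|\,\|G\|.$$

*Proof.* **Normalization.** By Sinai's lemma [Bow, Lemma 1.6], $\tau$ is Hölder cohomologous to a function $\tau^+$ of the future. Let $z,z'$ have the same first letter, and let $v$ be an infinite past that can precede it. Writing $v_n$ for the last $n$ letters of $v$, put
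$$D_v(z,z')=\sum_{n\ge1}[\tau^+(v_nz)-\tau^+(v_nz')].$$
Then $\Delta(vz,v'z')=D_v(z,z')-D_{v'}(z,z')$.

For each letter choose a reference past $v^0$ and a reference future $z^0$, and put $\phi(z)=D_{v^0}(z,z^0)$. Replacing $\tau^+$ by $\tau^++\phi-\phi\circ f$ makes $D_{v^0}=0$. Identify a word $v$ of length $n$ with its extension by the reference past of its first letter. Then, for $z,z'\in[w]$,
$$S_n\tau^+(vz)-S_n\tau^+(vz')=D_v(z,z'),\qquad|D_v(z,z')|\le\sigma(w).\tag{14}$$
Let $\mathcal L_bh=\mathcal L(e^{ib\tau^+}h)$ and
$$H(z)=\mathcal L_b^nh(z)=\sum_{|v|=n}g_v(z)\,e^{ibS_n\tau^+(vz)}h(vz).$$
Here $g_v(z)=\prod_{j<n}g(f^j(vz))$ and $\sum_vg_v=1$. Below, $C$ and $c$ do not depend on $n$ or $b$, and $\|\cdot\|_2$ is the $L^2(\nu)$ norm.

**Cells.** The *cell* of $z$ is $[w]$, where $w$ is the shortest nonempty prefix of $z$ with $|b|\sigma(w)\le1$. The cells partition $\Sigma^+$, and (11) gives $|b|\sigma(w)\ge c$. For $z,z'$ in a cell $[w]$, put $d(z,z')=\vartheta^j$ if their common prefix has length $|w|+j$. Let $\Lambda h(z)$ be the $d$-Lipschitz constant of $h$ on the cell of $z$. Note that $\Lambda h\le\|h\|$.

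If $[w]$ is a cell and $|v|=n$, then $[vw]$ lies in a cell $[w']$. With $j=|vw|-|w'|$, (11) gives $cC^{-j}\le|b|\sigma(vw)\le C\vartheta^n$. So $j\to\infty$ as $n\to\infty$, uniformly in $b$. Hence there are $\epsilon_n\to0$, independent of $b$, such that for $z,z'\in[w]$,
$$|h(vz)-h(vz')|\le\epsilon_n\,d(z,z')\,\Lambda h(vz).$$
Also, $|bD_v(z,z')|$ and $|g_v(z)/g_v(z')-1|$ are at most $Cd(z,z')$, by (11), (14) and the Hölder continuity of $g$. Thus $\Lambda H\le C\mathcal L^n(|h|+\epsilon_n\Lambda h)$ pointwise, and
$$\|\Lambda H\|_2\le C\|h\|_2+C\epsilon_n\|\Lambda h\|_2.\tag{15}$$

**Cancellation.** Put $R_v(z)=|e^{ibS_n\tau^+(vz)}h(vz)-H(z)|$. Since $H(z)$ is a mean, the variance identity gives
$$\int\sum_vg_vR_v^2\,d\nu=\|h\|_2^2-\|H\|_2^2.\tag{16}$$
For $z,z'$ in a cell $[w]$, the triangle inequality gives
$$|H(z')-e^{-ibD_v(z,z')}H(z)|\le T_v:=R_v(z)+R_v(z')+\epsilon_n\Lambda h(vz).$$
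Comparing two words $v,v'$, we obtain
$$|H(z)|\,\big|e^{ib\Delta(vz,v'z')}-1\big|\le T_v+T_{v'}.\tag{17}$$

Fix $z\in[w]$. Draw $v,v'$ with weights $g_v(z),g_{v'}(z)$, and draw $z'$ from $\nu$ conditioned on $[w]$, all independently. We claim that for large $n$, with probability at least $c$,
$$|\Delta(vz,v'z')|\ge\sigma(w)/4.$$
Indeed, take a rectangle $(vz_1,v'z_2)$ realizing $\sigma(w)$. Since $D_v(z_1,z_2)=D_v(z,z_2)-D_v(z,z_1)$, we have $|\Delta(vz,v'z')|\ge\sigma(w)/2$ for $z'=z_1$ or $z'=z_2$. By (11), changing $v,v',z'$ more than $L$ letters away from $w$ changes this value by at most $3C\vartheta^L\sigma(w)$. This is below $\sigma(w)/4$ for a fixed large $L$. Prescribing the remaining $3L$ letters has probability at least $c$, which proves the claim.

On this event $c\le|b\Delta|\le1$, so (17) gives $|H(z)|\le C(T_v+T_{v'})$. Square, average, and integrate in $z$. By (16) and $g_v(z)\le Cg_v(z')$,
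$$\|H\|_2^2\le C\big(\|h\|_2^2-\|H\|_2^2+\epsilon_n^2\|\Lambda h\|_2^2\big).$$
Therefore
$$\|H\|_2\le(1-c)\|h\|_2+\epsilon_n\|\Lambda h\|_2.\tag{18}$$

**Conclusion.** For a fixed large $n$, the matrix
$$\begin{pmatrix}1-c&\epsilon_n\\ C&C\epsilon_n\end{pmatrix}$$
has spectral radius less than $1$. Iterate (15) and (18), and use $\|\mathcal L_b\|_{L^2\to L^2}\le1$. This gives
$$\|\mathcal L_b^mh\|_2\le Ce^{-cm}\|h\|\qquad(m\ge0).\tag{19}$$

Now let $n$ be arbitrary and $m=\lfloor n/2\rfloor$. Absorb the coboundary $\tau-\tau^+$ into $F$ and $G$, which multiplies each norm by at most $C|b|$. With error $C\vartheta^{n/2}\|G\|$, replace $G$ by a function of the coordinates $i\ge m-n$. The integral becomes $\int G'\,\mathcal L_b^m\bar F\,d\nu$, where $|G'|\le\|G\|$ and $\bar F=\int FJ\,d\nu^-$ is the conditional expectation of $F$ given the future. Since $\|\bar F\|\le C\|F\|$, (19) finishes the proof. ∎

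## 6. Proof of Theorem 1

We write $\lesssim$ for inequality up to a factor $CK^C$. Using a Lipschitz cutoff in $K\|d\psi|_{E^u}\|$, split $\chi$ into two parts of Hölder norm $\lesssim\|\chi\|_{C^\alpha}$. On the support of one part $\|d\psi|_{E^u}\|\ge c/K$, and on the support of the other $\|d\psi|_{E^s}\|\ge c/K$. The hypotheses are unchanged when $f$ is inverted. So, after enlarging $K$ by a constant factor, we may assume that $|d\psi(\mathbf u_p)|\ge1/K$ on $\operatorname{supp}\chi$ and that $\|\chi\|_{C^\alpha}\le1$.

We may also assume that $\xi$ is large. Let $\eta=\xi^\varepsilon$, with $\varepsilon\in(0,\frac12)$ to be chosen, and put
$$\Phi=\chi e^{i\xi\psi},\qquad\kappa(p)=\max\big(|d\psi(\mathbf u_p)|,1/K\big),\qquad t_n=S_n\tau-\log\kappa-\log(\xi/\eta).$$

**Stopping.** Let $\mathbb E_n$ be conditional expectation given the coordinates $i\le n$. Let $N$ be the first $n$ with $\mathbb E_nS_n\tau\ge\log(\xi/\eta)$. Since $|S_n\tau-\mathbb E_nS_n\tau|\le C$, we have $N\asymp\log\xi$ and $|t_N|\le\log(CK)$. Choose a smooth $\beta\ge0$, with derivatives bounded independently of $K$, equal to $1$ for $|t|\le\log(CK)$ and to $0$ for $|t|\ge1+\log(CK)$. By Cauchy–Schwarz,
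$$\Big|\int\Phi\,d\mu\Big|^2\le\int|\mathbb E_N\Phi|^2d\mu\le\sum_{n\asymp\log\xi}\int\beta(t_n)\,|\mathbb E_n\Phi|^2\,d\mu.\tag{20}$$

**Linearization.** Put $J_z(p)=J(p|z)$, and set $J_z(p)=x_z(p)=0$ if $z_0\ne p_0$. Then
$$\mathbb E_n\Phi(p)=\int\Phi\big(f^{-n}(f^np|z)\big)\,J_z(f^np)\,d\nu(z).$$
The point $f^{-n}(f^np|z)$ has parameter $\pm e^{-S_n\tau(p)}x_z(f^np)$ on the leaf of $p$, with a sign independent of $z$. Where $\beta(t_n)\ne0$, we have $e^{-S_n\tau}\lesssim\eta/\xi$. By Taylor's formula, the value of $\Phi$ at this point is
$$\Phi(p)\exp\big(\pm i\eta e^{-t_n(p)}x_z(f^np)\big),$$
with error $\lesssim\eta^2\xi^{-\alpha}$. Up to the same error, the $n$-th term of (20) is
$$\iint\Big[\int|\chi|^2\,\beta(t_n)\cos\big(\eta e^{-t_n}\,\ell\circ f^n\big)\,(J_zJ_{z'})\circ f^n\,d\mu\Big]\,d\nu(z)\,d\nu(z'),\tag{21}$$
where $\ell=|x_z-x_{z'}|$.

**Fourier inversion.** For $0\le\omega\le C\eta$, write $\beta(t)\cos(\omega e^{-t})=\int B(\omega,b)e^{ibt}\,db$. Integrating by parts gives
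$$|B|\lesssim(1+\omega)^{-1}\ \text{ for }|b|\le1,\qquad|B|+|\partial_\omega B|\lesssim\eta^5|b|^{-5}\ \text{ for }|b|\ge1.$$
For the first bound use $\cos(\omega e^{-t})=-\omega^{-1}e^t\frac d{dt}\sin(\omega e^{-t})$. For the second, integrate $e^{-ibt}$ five times.

Insert this expansion in (21), with $\omega=\eta\,\ell\circ f^n$. For the range $|b|\le1$, split according to whether $\ell\le\eta^{-1/2}$ and use (4). The contribution is $\lesssim\eta^{-\gamma/2}$.

For $|b|\ge1$, apply Proposition 8 to
$$F=|\chi|^2\kappa^{-ib},\qquad G=B(\eta\ell,b)\,J_zJ_{z'}.$$
Here $\|F\|\lesssim|b|$ and $\|G\|\lesssim\eta^6|b|^{-5}$, uniformly in $z,z'$. The contribution is $\lesssim\eta^6e^{-cn}\int_1^\infty b^{-2}\,db$.

Summing over $n\asymp\log\xi$ gives
$$\Big|\int\Phi\,d\mu\Big|^2\lesssim\big(\eta^2\xi^{-\alpha}+\eta^{-\gamma/2}+\eta^6\xi^{-c}\big)\log\xi,$$
with $c$ independent of $\varepsilon$. Taking $\varepsilon$ small proves (2). ∎

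## 7. Proof of Proposition 2

Take Smale's horseshoe diffeomorphism of $S^2$. In a chart where the metric is Euclidean, let it be $(3x,y/3)$ near $[0,\frac13]\times[0,1]$ and $(3-3x,1-y/3)$ near $[\frac23,1]\times[0,1]$. Make a $C^\infty$-small perturbation that keeps the first branch and changes the second to
$$(x,y)\mapsto(3-3x,\ 1-y/3+\epsilon x),\qquad\epsilon\ne0.$$
By the $\Omega$-stability theorem [Sm], the new map $f$ is Axiom A. It has a nearby basic set $\Omega$, coded by itineraries $(p_i)\in\{0,1\}^{\mathbb Z}$, on which $\det df=1$.

The $x$-coordinate evolves as before. So under the measure of maximal entropy $\mu$, it has the middle-third Cantor distribution. For every $n\ge0$,
$$\Big|\int e^{2\pi i3^nx}\,d\mu\Big|=\prod_{j\ge1}|\cos(2\pi3^{-j})|>0.$$

The bundle $E^s$ is vertical. The slope $\theta$ of $E^u$ satisfies $\theta(fp)=\theta(p)/9-\epsilon p_0/3$, so
$$\theta(p)=-3\epsilon\sum_{j\ge1}p_{-j}\,9^{-j}.$$
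Let $p,s$ lie in the Cantor set $Z=\Omega\cap\{x=0\}$, with itineraries whose last disagreement is at time $-j$. Then $|p-s|\asymp3^{-j}$ and $|\theta(p)-\theta(s)|\asymp9^{-j}$. Hence
$$|\theta(p)-\theta(s)|\asymp|p-s|^2\quad\text{on }Z.$$
Suppose $\theta$ had a $C^2$ extension. Since $Z$ is perfect, the upper bound forces $\partial_y\theta=0$ on $Z$, and therefore $\partial_y^2\theta=0$ on $Z$. Taylor's formula then gives $\theta(p)-\theta(s)=o(|p-s|^2)$, contradicting the lower bound. So $E^u$ is not $C^2$. ∎
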